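\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A short proof that small sets are minimal complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $C$ of a group $G$ is a minimal complement if, for some $W \subseteq G$, we have $W+C=G$ and this equality fails when any element is deleted from $C$. Alon, Kravitz, and Larson proved by a probabilistic argument that in an abelian group of order $n$, all non-empty sets of size at most $2^{2/3}n^{1/3}/(3e\log n)^{2/3}$ are minimal complements. We give a short greedy proof that rests on a single elementary count. It removes the logarithmic factor: in any group $G$, finite or infinite, a set of $k \geq 1$ elements is a minimal complement as soon as $|G|>2(k-1)^3$.
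\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. We write $G$ additively, although we never use commutativity, and we put
$$W+C=\{w+c : w \in W,\ c \in C\}$$
for $W,C \subseteq G$. The set $C$ is a \emph{complement} for $W$ when $W+C=G$, and it is a \emph{minimal complement} for $W$ when, in addition, $W+(C \setminus \{c\}) \neq G$ for each $c \in C$. We call $C$ a \emph{minimal complement in $G$} when at least one such $W$ exists. The purpose of this note is to give a simple reason why all small sets have this property.

\subsection{Background}

Minimal complements were introduced by Nathanson \cite{Nathanson}, who asked which sets $W$ possess one. Kwon \cite{Kwon} turned the question around and proved that all finite non-empty sets of integers occur as minimal complements, and Biswas and Saha \cite{BS1} extended this to free abelian groups. For infinite sets of integers, see Burcroff and Luntzlara \cite{BL}.

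Alon, Kravitz, and Larson \cite{AKL} took up the quantitative problem in finite groups. Write $T(n)$ for the largest $T \leq n$ such that, in every abelian group of order $n$, all non-empty sets with at most $T$ elements are minimal complements. Their main theorem \cite[Theorem 1]{AKL} says that a $k$-element subset of an abelian group of order $n \geq 2$ is a minimal complement whenever
\begin{equation}\label{eq:akl}
0<k \leq \frac{2^{2/3}n^{1/3}}{(3e\log n)^{2/3}},
\end{equation}
and it records the bound $T(n) \geq n^{1/3}/(2(\log_2 n)^{2/3})$. The proof draws about $\log n$ random candidates for each element of $C$, bounds the probabilities of three bad events, and then selects one candidate per element.

Biswas and Saha \cite{BS2} observed that this argument also applies to non-abelian groups. They further gave a short deterministic proof under the much stronger hypothesis $|G|>k^5-k^4$ \cite[Theorem 1.1]{BS2}, by choosing $k$ pairwise disjoint translates of the difference set of $C$.

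\subsection{Main results}

We prove the following strengthening of the theorem of Alon, Kravitz, and Larson.

\begin{theorem}\label{thm:main}
Let $G$ be a finite or infinite group, and let $C \subseteq G$ be a finite set of size $k \geq 1$. If
$$|G|>2(k-1)^3,$$
then $C$ is a minimal complement in $G$. In particular, $T(n) \geq \lceil (n/2)^{1/3} \rceil$.
\end{theorem}

Theorem~\ref{thm:main} contains both assertions of \cite[Theorem 1]{AKL} for every $n \geq 2$. Indeed, $3e\log n>3$, so \eqref{eq:akl} gives $2k^3<8n/9<n$; and
$$(n/2)^{1/3}>\frac{n^{1/3}}{2} \geq \frac{n^{1/3}}{2(\log_2 n)^{2/3}}.$$
When $G$ is infinite, the hypothesis holds automatically, so we also recover \cite[Theorem 2]{AKL} and \cite[Corollary 1.2]{BS2}, with no reduction to finite groups.

\begin{cor}
In an infinite group, all finite non-empty sets are minimal complements.
\end{cor}

In Section~\ref{sec:preliminaries}, we show that two small sets, neither containing a translate of a given pattern, can be positioned so that their union contains no translate of it either. In Section~\ref{sec:small}, we apply this $k-1$ times to prove Theorem~\ref{thm:main}. No outside results are needed.

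Several ingredients come from earlier work. Like Alon, Kravitz, and Larson, we assign to each $c \in C$ a group element that is to be reachable only by using $c$, and we form $W$ by deleting from $G$ the points that would reach it in another way. Such elements are chosen one at a time in \cite{BS2} and in a remark on infinite groups in \cite[Section 3]{AKL}. The idea of testing just one uncovered point of a translate appears in the event $E_3$ of the proof of \cite[Theorem 16]{AKL}. Our count is also a two-step instance of the standard device of branching on an uncovered element, used for example by Erd\H{o}s and Lov\'asz \cite{EL}.

The simplification comes from treating all previously deleted points as a single set and remembering only that this set is small and contains no translate of $-C$. We therefore handle just two sets at a time, and we never have to control how the deleted pieces overlap or how many of them meet a given translate.

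\subsection{Open questions}

Conjecture 7 of \cite{AKL} predicts that $T(n)$ equals $\sqrt{n}$ up to logarithmic factors. Theorem~\ref{thm:main} gains a factor of order $(\log n)^{2/3}$ over \eqref{eq:akl} but leaves the exponent unchanged.

\begin{question}
Is there some $\delta>0$ such that $T(n) \geq n^{1/3+\delta}$ for all large $n$?
\end{question}

\section{Preliminaries}\label{sec:preliminaries}

A \emph{translate} of a set $A \subseteq G$ is a set of the form $g+A$ with $g \in G$. Say that $X \subseteq G$ is \emph{$A$-free} if it contains no translate of $A$ or, equivalently, if no translate of $X$ contains $A$.

\begin{lemma}\label{lem:union}
Let $A$ be a non-empty subset of a group $G$, and let $X,Y \subseteq G$ be finite $A$-free sets with $2|X||Y|<|G|$. Then $X \cup (t+Y)$ is $A$-free for some $t \in G$.
\end{lemma}

\begin{proof}
Call $(u,v) \in G \times G$ a \emph{covering pair} if
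$$A \subseteq (u+X) \cup (v+Y).$$
Fix $a \in A$, and first count the covering pairs with $a \in u+X$. There are at most $|X|$ choices for $u$. Given $u$, pick an element $b \in A$ outside $u+X$, which exists because $X$ is $A$-free. We must have $b \in v+Y$, and this leaves at most $|Y|$ choices for $v$. So at most $|X||Y|$ covering pairs have $a \in u+X$. By symmetry, at most $|X||Y|$ covering pairs have $a \in v+Y$.

Hence there are at most $2|X||Y|<|G|$ covering pairs in total, and we can choose $t \in G$ so that none of them has the form $(u,u+t)$. This says exactly that no translate of $X \cup (t+Y)$ contains $A$.
\end{proof}

\section{Small sets are minimal complements}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_1, \ldots, c_k$ be the elements of $C$, and put
$$A=\{-c_1, \ldots, -c_k\} \quad \text{and} \quad A_i=A \setminus \{-c_i\}.$$
Each $A_i$ is $A$-free, since it has only $k-1$ elements. We choose $g_1, \ldots, g_k \in G$ in turn so that each of the sets
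$$X_i=(g_1+A_1) \cup \cdots \cup (g_i+A_i)$$
is $A$-free. Start with $g_1=0$. If $X_i$ has been constructed and $i<k$, then
$$2|X_i||A_{i+1}| \leq 2i(k-1)^2 \leq 2(k-1)^3<|G|,$$
so Lemma~\ref{lem:union}, applied to $X_i$ and $A_{i+1}$, provides $g_{i+1}$.

Now let $W=G \setminus X_k$. For every $g \in G$, the translate $g+A$ is not contained in $X_k$, so $g-c_j \in W$ for some $j$. Thus $W+C=G$. On the other hand, for each $i$ we have $g_i+A_i \subseteq X_k$, so $g_i-c_j \notin W$ for all $j \neq i$. Thus $g_i \notin W+(C \setminus \{c_i\})$, and $C$ is a minimal complement for $W$.

The bound on $T(n)$ follows because $k \leq \lceil (n/2)^{1/3} \rceil$ implies $k-1<(n/2)^{1/3}$.
\end{proof}

\end{document}
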